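\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\tv}{\widetilde v}
\newcommand{\tu}{\widetilde u}
\newcommand{\tU}{\widetilde U}
\newcommand{\bH}{\mathbf H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\loc}{\mathrm{loc}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Navier-Stokes-Korteweg shocks of arbitrary strength]{Stability and instability of viscous-dispersive shocks of arbitrary strength for the Navier-Stokes-Korteweg equations}
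\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study viscous-dispersive shocks of the one-dimensional barotropic Navier-Stokes-Korteweg (NSK) equations without assuming that they are weak. For every adiabatic exponent, we prove time-asymptotic stability up to a shift when $\kappa(v_+-v_-)/(\mu^2v_+^4)$ is below a constant depending only on that exponent. This covers the entire shock curve through $(v_+,u_+)$ if $\kappa/(\mu^2v_+^3)$ is small. The perturbation is only required to be small in $H^2\times H^1$. We also show that some restriction is necessary: if $\kappa/(\mu^2v_+^3)$ is large, there are nonlinearly unstable shocks for all large adiabatic exponents. Both results use a spectral criterion for nonlinear stability that applies to every profile, monotone or oscillatory.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

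In the theory of Korteweg, put on a thermodynamic basis by Dunn and Serrin \cite{DS}, capillarity enters the stress of a fluid through derivatives of the density. For a barotropic gas in Lagrangian mass coordinates, the resulting NSK equations are
\begin{equation}\label{NSK}
\begin{aligned}
&v_t-u_x=0,\qquad (t,x)\in\R_+\times\R,\\
&u_t+p(v)_x=\mu\Big(\frac{u_x}{v}\Big)_x+\kappa\Big(-\frac{v_{xx}}{v^5}+\frac{5v_x^2}{2v^6}\Big)_x .
\end{aligned}
\end{equation}
Here $U=(v,u)$ consists of the specific volume and the velocity, $p(v)=v^{-\gamma}$ with $\gamma>1$, and $\mu,\kappa>0$ are constants. By symmetry it suffices to treat 2-shocks, whose end states and speed satisfy
\begin{equation}\label{RH}
0<v_-<v_+,\qquad \sigma=\sqrt{\frac{p(v_-)-p(v_+)}{v_+-v_-}},\qquad u_--u_+=\sigma(v_+-v_-).
\end{equation}
Folino, Lattanzio and Plaza \cite{FLP} showed that any such states are joined by a traveling wave $\tU=(\tv,\tu)(x-\sigma t)$, unique up to translation. It is called the viscous-dispersive shock, and it may be monotone or oscillatory.

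Its stability under zero-mass perturbations was studied in \cite{CHZ}. Han, Kang, Kim and Lee \cite{HKKL} removed the zero-mass condition for weak shocks by the method of $a$-contraction with shifts \cite{KV}. Their approach has since been carried to the outflow problem \cite{HKO}, to heat-conducting fluids \cite{HK}, and, for a special relation between viscosity and capillarity, to large perturbations of weak shocks \cite{EKK}. The spectral stability theorems of \cite{Hu,FLP} also concern weak shocks. For strong shocks with constant Lagrangian capillarity, Humpherys \cite{Hu} excluded real unstable eigenvalues of monotone profiles and gave numerical evidence of stability. We know of no earlier stability theorem for \eqref{NSK} that covers a whole shock curve, and of no proof that any of its shocks is unstable.

More is known for related equations. When $\kappa=0$, shocks of any strength are stable under small zero-mass perturbations \cite{VY}, and spectral stability implies nonlinear stability for integrable perturbations \cite{MaZ}. The recent preprints \cite{MY,OS} prove orbital stability of strong Navier-Stokes shocks under large perturbations. For the KdV-Burgers equation a range of oscillatory shocks is stable \cite{CEKS}, while for higher-order nonlinearities unstable ones were found numerically in \cite{PSW}.

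We write $\bH^j=H^{j+1}(\R)\times H^j(\R)$. The first result replaces the weakness of the shock in \cite[Theorem 1.1]{HKKL} by a condition that allows every strength.

\begin{theorem}\label{thm:main}
For each $\gamma>1$ there is $\e_\gamma>0$ with the following property. Assume \eqref{RH} and
\begin{equation}\label{cond}
\kappa\,(v_+-v_-)\le\e_\gamma\,\mu^2v_+^4 .
\end{equation}
Then $\tv'>0$, and there are $\eta_0,C>0$, depending on the shock, such that for $\|U_0-\tU\|_{\bH^1}\le\eta_0$ the system \eqref{NSK} has a unique global solution $U$ with initial value $U_0$. There is a $C^1$ shift $X$ with $X(0)=0$ for which
\[
\Phi(t,\xi):=U(t,\xi+\sigma t+X(t))-\tU(\xi)
\]
belongs to $C([0,\infty);\bH^1)\cap L^2_{\loc}([0,\infty);\bH^2)$ and satisfies
\begin{gather}
\sup_{t\ge0}\|\Phi\|_{\bH^1}^2+\int_0^\infty\big(\|\Phi_\xi\|_{\bH^1}^2+|\dot X|^2\big)\,dt\le C\|U_0-\tU\|_{\bH^1}^2,\label{est}\\
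\lim_{t\to\infty}\big(\|\Phi(t)\|_{L^\infty}+|\dot X(t)|\big)=0.\label{lim}
\end{gather}
\end{theorem}

\begin{remark}
If $\kappa\le\e_\gamma\mu^2v_+^3$, then \eqref{cond} holds for \emph{every} $v_-\in(0,v_+)$. For arbitrary $\mu,\kappa,v_+$ it holds for weak shocks, although in that case \cite{HKKL} has the advantage of a radius independent of the strength. The profile oscillates whenever $\kappa(v_+-v_-)>\frac14\mu^2v_+^4$ (see Section \ref{sec:profile}). So \eqref{cond} is the condition for monotonicity up to the value of the constant.
\end{remark}

The proof goes through the following criterion. Let $\cL$ be the linearization about $\tU$, defined in \eqref{L}, and consider the condition
\begin{equation}\tag{S}\label{S}
\cL\text{ has no eigenvalue }\lambda\ne0\text{ with }\Re\lambda\ge0 .
\end{equation}

\begin{theorem}\label{thm:crit}
Let $\tU$ be any viscous-dispersive shock of \eqref{NSK}.
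\begin{enumerate}
\item If \eqref{S} holds, then all the conclusions of Theorem \ref{thm:main} on $U$, $X$ and $\Phi$ hold.
\item If $\cL$ has an eigenvalue with $\Re\lambda>0$, then $\tU$ is orbitally unstable. That is, there are $\eta_*>0$ and data arbitrarily close to $\tU$ in $\bH^1$ whose solutions reach $\bH^1$-distance $\eta_*$ from the set of translates of $\tU$.
\end{enumerate}
\end{theorem}

One would like to drop \eqref{cond} altogether. This is impossible.

\begin{theorem}\label{thm:inst}
There is an absolute constant $\e^*$ such that, whenever $\kappa\ge\e^*\mu^2v_+^3$, there exist $v_-\in(0,v_+)$ and $\gamma_0$ with the following property. For every $\gamma\ge\gamma_0$, the shock joining $v_-$ to $v_+$ has an eigenvalue with positive real part, and is therefore orbitally unstable.
\end{theorem}

\begin{remark}\label{rem:general}
Theorem \ref{thm:crit} is proved for general smooth pressure, viscosity and capillarity, as in \eqref{gen} below. For constant Lagrangian capillarity, the case considered in \cite{Hu}, it shows that every monotone shock is nonlinearly stable; see Remark \ref{rem:slemrod}.
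\end{remark}

\begin{remark}
The constants $\e_\gamma,\e^*,\gamma_0$ come from compactness arguments and are not explicit. We do not decide whether every monotone shock of \eqref{NSK} is stable, or whether unstable shocks exist for every $\gamma>1$.
\end{remark}

Section \ref{sec:prelim} collects facts about the profile and the linearized system. Section \ref{sec:apriori} deduces Theorem \ref{thm:crit} from an a priori estimate, which is proved in Section \ref{sec:entropy}. Theorems \ref{thm:main} and \ref{thm:inst} are proved in Sections \ref{sec:spec} and \ref{sec:inst}. The estimates on the profile are proved in the appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{Viscous-dispersive shock wave}\label{sec:profile}
The system \eqref{NSK} is the case $b=\mu/v$, $k=\kappa v^{-5}$ of
\begin{equation}\label{gen}
v_t=u_x,\qquad u_t+p(v)_x=\big(b(v)u_x-k(v)v_{xx}-\tfrac12k_v(v)v_x^2\big)_x,
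\end{equation}
where $b,k>0$ and $p_v<0<p_{vv}$. Primes denote derivatives in the traveling variable $\xi$. Along the profile we write $b,k$ for $b(\tv),k(\tv)$, and $c^2=-p_v(\tv)$. Convexity gives $c_+<\sigma<c_-$. The profile, which exists in this generality \cite{FLP}, satisfies $\tu=u_--\sigma(\tv-v_-)$ and
\begin{equation}\label{profile}
K+\sigma b\tv'=g(\tv),\qquad K:=k\tv''+\tfrac12k_v(\tv')^2,\qquad g(v):=p(v_-)-p(v)-\sigma^2(v-v_-).
\end{equation}
The equilibrium $(v_-,0)$ is a saddle and $(v_+,0)$ is a sink. Hence $\tU$ and its derivatives converge exponentially at both ends.

For \eqref{NSK}, measure $v,u,x,t$ in the units $v_+,\sigma v_+,l,l/\sigma$. Then $\sigma=v_+=1$, and with $\delta=1-v_-$,
\[
p(v)=p_+v^{-\gamma},\quad p_+=\frac{\delta}{v_-^{-\gamma}-1}\le\frac1\gamma,\quad p_-=p_++\delta,\quad g(v)=1-v+p_+-p(v).
\]
The only remaining parameter is $\e=\kappa/(\mu^2v_+^3)$, computed in the original units. A choice of $l$ makes $(\mu,\kappa)$ equal to either $(1,\e)$ or $(\e^{-1/2},1)$. Condition \eqref{cond} reads $\e\delta\le\e_\gamma$. The sink is a focus if $4\e(1-c_+^2)>1$, and $1-c_+^2=1-\gamma p_+\ge\delta$.

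Take $(\mu,\kappa)=(1,\e)$, write $v$ for $\tv$, and put
\[
r=v'/v,\qquad \tau=v^4/\e,\qquad \tau_-=v_-^4/\e,\qquad h=r^2/\tau .
\]
Then \eqref{profile} becomes
\begin{equation}\label{rK}
K=g-r,\qquad r'=\tau K+\tfrac32r^2,\qquad (vh)'=2Kv'.
\end{equation}
We write $f_1\asymp f_2$ if the ratio is bounded above and below by positive constants.

\begin{lemma}\label{lem:profile}
Let $\theta=10^{-2}$. There is $N=N(\gamma)>1$ such that the following hold if $\e\delta$ is small enough, with constants depending only on $\gamma$.
\begin{enumerate}
\item $v'>0$ and $0<g\le\delta$. Also $|K|+h\le\theta g$ wherever $\tau\ge N\delta$.
\item If $v_-\le\frac14$, then $r\asymp g\min(1,\sqrt\tau)$, and $g\asymp1-v_-/v$ wherever $v\le\frac12$.
\item If $v_-\le\frac14$ and $\tau\le1/N$, then $K\ge0$. If moreover $v\ge Nv_-$, then $|g-1|+|K-1|+|h-2|\le\theta$.
\end{enumerate}
\end{lemma}

The proof is in Appendix \ref{app}.

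\subsection{Linearized system}
For $\Phi=(\phi,\psi)$, let
\begin{equation}\label{L}
\begin{gathered}
\cL\Phi=\big(\sigma\phi'+\psi',\ \sigma\psi'+(M\phi+b\psi'-\sigma b'\phi)'\big),\\
M\phi=-(k\phi')'+m\phi,\qquad m=c^2-k_v\tv''-\tfrac12k_{vv}(\tv')^2 .
\end{gathered}
\end{equation}
Then $\cL\tU'=0$. For $k=\kappa v^{-5}$ we have
\begin{equation}\label{m}
m=c^2+5K/\tv-\tfrac52k(\tv'/\tv)^2 .
\end{equation}
Eigenvalues will be detected by the scalar operator
\[
\cP(\lambda)W=(\lambda+\sigma\pa)^2W-\big(MW'+b(\lambda+\sigma\pa)W'\big)' .
\]

\begin{lemma}\label{lem:lin}
The operator $\cL$, with domain $\bH^2$, generates an analytic semigroup on $\bH^0$. Let $\Re\lambda\ge0$ and $\lambda\ne0$. At each end, the characteristic polynomial of $\cP(\lambda)$ has two roots in each of the half-planes $\pm\Re\zeta>0$. The operator $\lambda-\cL$ is Fredholm of index zero, and it is invertible if and only if $\cP(\lambda)W=0$ has no nonzero solution in $H^4(\R)$.
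\end{lemma}

\begin{proof}
In the unknowns $(\phi+\phi',\psi)$, the principal part of $\cL$ is $\left(\begin{smallmatrix}0&1\\-k&b\end{smallmatrix}\right)\pa^2$. This matrix has positive trace and determinant, so the system is uniformly parabolic.

For $\zeta=i\omega$ with $\omega$ real, the characteristic equation is $\Lambda^2+b\omega^2\Lambda+(c^2+k\omega^2)\omega^2=0$, where $\Lambda=\lambda+i\sigma\omega$. It forces $\Re\lambda<0$ or $\lambda=0$. So the number of roots in each half-plane is independent of $\lambda$. It is two for large $\lambda>0$, when $\zeta/\sqrt\lambda$ approaches the roots of $1-b\zeta^2+k\zeta^4$.

By exponential dichotomy \cite{Pa}, $\lambda-\cL$ is Fredholm of index zero, and its cokernel consists of the decaying solutions of the transposed system
\[
(\lambda+\sigma\pa)\alpha=-(M-\sigma b')W',\qquad (\lambda+\sigma\pa)W=-\alpha'+(bW')' .
\]
Eliminating $\alpha$ gives $\cP(\lambda)W=0$. Conversely, an $H^4$ solution of $\cP(\lambda)W=0$ decays exponentially and has $\lambda^2\int W=0$. The second equation then defines a decaying $\alpha$, which satisfies the first.
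\end{proof}

Suppose $\cP(\lambda)W=0$ with $W\in H^4$, and set $z=W'$ and $y=(\lambda+\sigma\pa)W$. Multiplying by $\bar y$, integrating, and using $y'=\lambda z+\sigma z'$, we get
\begin{equation}\label{identity}
\Re\lambda\int\big(|y|^2+k|z'|^2+m|z|^2\big)+\int\Big(b|y'|^2-\frac\sigma2k'|z'|^2+\sigma m\Re(\bar zz')\Big)=0 .
\end{equation}
For $k=0$ this is an adjoint form of the linear estimate underlying \cite{VY}.

\begin{remark}\label{rem:slemrod}
If $k$ is constant, then $m=c^2$, and the last term of \eqref{identity} integrates to $\frac\sigma2\int p_{vv}(\tv)\tv'|z|^2$. So \eqref{S} holds for every monotone profile, whatever its strength.
\end{remark}

\section{A priori estimate and proof of Theorem \ref{thm:crit}}\label{sec:apriori}

In this section and the next we work with \eqref{gen}, and constants may depend on the shock. Set
\[
\|\Phi\|_{\loc}=\|e^{-|\xi|}\Phi\|_{L^2},\qquad D_j(\Phi)=\|\Phi'\|_{\bH^j}^2+\|\Phi\|_{\loc}^2\quad(j=0,1).
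\]
Since $|\Phi(\xi)|^2\le C(1+|\xi|)D_0(\Phi)$, the quantity $D_0$ controls every exponentially localized $L^2$ norm of $\Phi$.

\subsection{Construction of shift}
Define $X$ by
\[
\dot X=-\ell(\Phi),\qquad X(0)=0,\qquad \ell(\Phi):=\frac{\int\tv'\phi}{\int(\tv')^2}.
\]
Note that $\ell(\tU')=1$. The system \eqref{gen} is then equivalent to
\begin{equation}\label{pert}
\Phi_t=\cA\Phi+F,\qquad \cA\Phi=\cL\Phi-\ell(\Phi)\tU',\qquad F=\dot X\Phi'+\big(0,(R-p(v|\tv))'\big).
\end{equation}
Here $v=\tv+\phi$, $p(v|\tv)=p(v)-p(\tv)+c^2\phi$, and $R$ is the quadratic Taylor remainder at $\tU$ of $b(v)u'-k(v)v''-\frac12k_v(v)(v')^2$. If $\|\Phi\|_{\bH^1}\le\eta\ll1$, then $\phi$ and $\phi'$ are $O(\eta)$ in $L^\infty$. Every term of $R$ and $F$ contains a derivative of $\Phi$ or a decaying coefficient, so
\begin{equation}\label{F}
\|R\|_{L^2}+\|F\|_{\bH^0}\le C\eta D_1(\Phi)^{1/2}.
\end{equation}

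For $\Re\lambda\ge0$ and $\lambda\neq0$, the operators $\cA$ and $\cL$ have the same eigenvalues. Indeed, $\cL\Phi=\lambda\Phi$ gives the eigenfunction $\Phi-\ell(\Phi)\tU'/(\lambda+1)$ of $\cA$, and $\cA\Phi=\lambda\Phi$ gives the eigenfunction $\Phi+\ell(\Phi)\tU'/\lambda$ of $\cL$. Neither vanishes, since $\cL\tU'=0$ and $\cA\tU'=-\tU'$. As $\cA$ is a rank-one perturbation of $\cL$, Lemma \ref{lem:lin} and \eqref{S} give
\begin{equation}\label{res}
\|\cA(\lambda-\cA)^{-1}\|_{\bH^0\to\bH^0}\le C_\omega\qquad\text{for }\Re\lambda\ge0,\ |\lambda|\ge\omega>0 .
\end{equation}

\subsection{Local existence}
Analytic semigroups on Hilbert spaces have maximal $L^2$ regularity \cite{dS}. In our setting, the solution of $\Phi_t=\cA\Phi+F$ with $\Phi(0)=\Phi_0$ satisfies
\begin{equation}\label{maxreg}
\|\Phi\|_{C([0,T];\bH^1)\cap L^2(0,T;\bH^2)}\le C_T\big(\|\Phi_0\|_{\bH^1}+\|F\|_{L^2(0,T;\bH^0)}\big).
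\end{equation}
One may take $T=\infty$ if $\cA$ is replaced by $\cA-\Lambda$ with $\Lambda$ large. The map $\Phi\mapsto F$ in \eqref{pert} is smooth and quadratic between these spaces. By contraction, for small $\Phi_0\in\bH^1$ there is a unique solution on $[0,1]$, it depends continuously on $\Phi_0$, and
\begin{equation}\label{timeone}
\|\Phi(1)-e^{\cA}\Phi_0\|_{\bH^1}\le C\|\Phi_0\|_{\bH^1}^2 .
\end{equation}

\subsection{A priori estimate}
\begin{proposition}\label{prop:apriori}
Assume \eqref{S}. There are $\eta,C>0$ such that every solution of \eqref{pert} on $[0,T]$ with $\sup_t\|\Phi\|_{\bH^1}\le\eta$ satisfies
\[
\|\Phi(T)\|_{\bH^1}^2+\int_0^TD_1(\Phi)\,dt\le C\|\Phi_0\|_{\bH^1}^2 .
\]
\end{proposition}

\subsection{Global existence and time-asymptotic behavior}
Local existence and Proposition \ref{prop:apriori} give a global solution by continuation. They also give \eqref{est}, because $|\dot X|^2\le CD_0(\Phi)$. By \eqref{pert} and \eqref{F}, the function $t\mapsto\|\Phi'\|_{\bH^0}^2$ and its derivative are bounded by $CD_1(\Phi)\in L^1(\R_+)$. So this function tends to zero. Now \eqref{lim} follows from $\|\Phi\|_{L^\infty}^2\le2\|\Phi\|_{L^2}\|\Phi'\|_{L^2}$ and $|\dot X|\le C\|\Phi\|_{L^\infty}$. This proves part (1).

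\subsection{Orbital instability}
If $\cL$ has an eigenvalue with $\Re\lambda>0$, then $e^{\cA}$ has spectral radius greater than one. A fixed point of a map is unstable if its linearization has this property and the remainder is quadratic \cite[Theorem 5.1.5]{He}. By \eqref{timeone}, for each small $c_0>0$ there are therefore arbitrarily small data for which $\|\Phi(t)\|_{\bH^1}$ reaches $c_0$, at a first time $t_0$.

Suppose that $\|\Phi_0\|_{\bH^1}\le\eta\le c_0$ and that $U$ stays within $\eta$ of the translates of $\tU$ on $[0,t_0]$. Then $\Phi=\tU(\cdot+d)-\tU+O(\eta)$ with $|d(t)|\le Cc_0$. Since $\sigma\tv+\tu$ is constant, $\sigma\phi+\psi=O(\eta)$ in $L^2$. The first component of \eqref{pert} gives
\[
\tfrac d{dt}\ell(\Phi)=-\big(1+O(c_0)\big)\ell(\Phi)+O(\eta),
\]
so $\ell(\Phi)=O(\eta)$. As $\ell(\Phi)=d+O(d^2+\eta)$, we get $d=O(\eta)$, and hence $c_0\le C\eta$. This proves part (2).

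\section{Estimate on the weighted relative entropy}\label{sec:entropy}

We now prove Proposition \ref{prop:apriori}. The weighted entropy and the shift come from $a$-contraction \cite{KV,HKKL}, but we do not ask the entropy to decrease. We only need its dissipation to be positive on stationary solutions, which handles low temporal frequencies. The other frequencies are handled by \eqref{res}. For $\kappa=0$, a different combination of spectral information with a weighted energy appears in \cite{OS}.

\subsection{Construction of weight function}
Let $j_\pm(\phi,\psi)=\frac\sigma2(c_\pm^2\phi^2+\psi^2)+c_\pm^2\phi\psi$. Consider pairs $(\Phi_-,\Phi_+)\in\R^2\times\R^2$ with
\begin{equation}\label{linRH}
(\sigma^2+c_-^2)\phi_-+2\sigma\psi_-=(\sigma^2+c_+^2)\phi_++2\sigma\psi_+ .
\end{equation}
The form $j_+$ is positive definite because $\sigma>c_+$. If $\Phi_+=0$, then \eqref{linRH} gives
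\[
-j_-(\Phi_-)=\frac{(c_-^2-\sigma^2)(3c_-^2+\sigma^2)}{8\sigma}\,\phi_-^2,
\]
which is positive unless $\Phi_-=0$. So we can fix $a_+$ so large that
\begin{equation}\label{flux}
a_+j_+(\Phi_+)-j_-(\Phi_-)\quad\text{is positive definite on the subspace \eqref{linRH}.}
\end{equation}
Let $a$ be smooth and positive, with $a=1$ for $\xi\le-1$ and $a=a_+$ for $\xi\ge1$. For a small fixed $\vartheta>0$, put
\[
\cE_2(\Phi)=\frac12\int a\big(c^2\phi^2+\psi^2+k(\phi')^2-2\vartheta\psi\phi'\big)\asymp\|\Phi\|_{\bH^0}^2 .
\]
The last term is a compensating term of Kawashima type.

\subsection{The dissipation}
The stress $M\phi+b\psi'-\sigma b'\phi$ equals $c^2\phi-k\phi''+b\psi'$ up to exponentially decaying multiples of $\phi$ and $\phi'$. By the product rule, the derivative of the density of $\cE_2$ in the direction $\cA\Phi$ is
\begin{equation}\label{pointwise}
(aJ)'-a\,\mathfrak d+\mathfrak b,\qquad \mathfrak d=b(\psi')^2+\vartheta\big(c^2(\phi')^2+k(\phi'')^2-b\psi'\phi''-(\psi')^2\big).
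\end{equation}
Here $J$ equals $\frac\sigma2(c^2\phi^2+\psi^2)+c^2\phi\psi$ plus terms containing a derivative of $\Phi$ or a decaying coefficient. The remainder $\mathfrak b$ is a quadratic form in $\phi,\psi,\phi',\ell(\Phi),\phi'',\psi'$ with exponentially decaying coefficients, and each of its terms has at most one factor $\phi''$ or $\psi'$. For small $\vartheta$, the form $\mathfrak d$ is positive definite in $(\phi',\phi'',\psi')$. Set
\[
q(\Phi)=\int(a\,\mathfrak d-\mathfrak b).
\]
Then $|q|\le CD_0$, and $q(\Phi)=-D\cE_2(\Phi)[\cA\Phi]$ for $\Phi\in\bH^2$. Also $\int\mathfrak b$ is weakly sequentially continuous on the Hilbert space with norm $D_0^{1/2}$.

\begin{lemma}\label{lem:q}
There are $c_1,C>0$ such that $q(\Phi)\ge c_1D_0(\Phi)-C\|\cA\Phi\|_{\loc}^2$ for all $\Phi\in\bH^2$.
\end{lemma}

\begin{proof}
Otherwise there are $\Phi_n$ with $D_0(\Phi_n)=1$, $\|\cA\Phi_n\|_{\loc}\to0$ and $\limsup q(\Phi_n)\le0$. A weak limit $\Phi$ satisfies $\cA\Phi=0$ and $q(\Phi)\le0$. Integrating $\cA\Phi=0$ gives
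\begin{equation}\label{stat}
\sigma\phi+\psi=\ell(\Phi)\tv+\text{const},\qquad \sigma\psi+M\phi+b\psi'-\sigma b'\phi=\ell(\Phi)\tu+\text{const}.
\end{equation}
Eliminating $\psi$, we see that $\phi$ solves the linearization of \eqref{profile} with a source converging exponentially at both ends. Both equilibria are hyperbolic and $\phi=O(|\xi|^{1/2})$. So $\Phi$ converges exponentially to limits $\Phi_\pm$, and its derivatives decay.

Taking jumps in \eqref{stat} and using $u_+-u_-=-\sigma(v_+-v_-)$ gives \eqref{linRH}. The expression \eqref{pointwise} vanishes identically, so $q(\Phi)=a_+j_+(\Phi_+)-j_-(\Phi_-)$. By \eqref{flux}, $\Phi_\pm=0$.

Now \eqref{stat} gives $\ell(\Phi)=0$ and $\psi=-\sigma\phi$, and $\phi$ is a decaying solution of the linearized profile equation. Since $(v_-,0)$ is a saddle, $\phi$ is a multiple of $\tv'$. As $\ell(\Phi)=0$, we conclude that $\Phi=0$. Then $\|\Phi_n\|_{\loc}\to0$ and $\int\mathfrak b(\Phi_n)\to0$, hence $\int a\,\mathfrak d(\Phi_n)\to0$. This contradicts $D_0(\Phi_n)=1$.
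\end{proof}

\subsection{Proof of Proposition \ref{prop:apriori}}
Continue $\Phi$ beyond $T$ as a solution of $\Phi_t=\cA\Phi$, and set $F=0$ there. By \eqref{res} and analyticity, $\Phi$ grows more slowly than any exponential. Put
\[
\mathcal B=\|\Phi_0\|_{\bH^1}^2+\eta\|\Phi(T)\|_{\bH^0}^2+\eta\int_0^TD_1(\Phi)\,dt .
\]

\noindent$\bullet$ (Step 1: the nonlinear entropy). Let $\cE(\Phi)=\cE_2(\Phi)+\int a\,\mathcal Q$, where $\mathcal Q(\xi,\phi)=-\int_0^\phi p(\tv+s|\tv)\,ds$ is the cubic part of the relative internal energy. Then $|\cE-\cE_2|\le C\eta\cE_2$. We claim that on $[0,T]$,
\begin{equation}\label{dE}
\tfrac d{dt}\cE(\Phi)=-q(\Phi)+O\big(\eta D_1(\Phi)\big).
\end{equation}
The pressure part of $F$ contributes $\int(a\psi)'p(v|\tv)$ through the term $\frac12a\psi^2$. On the other hand,
\[
\frac d{dt}\int a\,\mathcal Q=-\int a\,p(v|\tv)\big(\psi'+(\sigma+\dot X)\phi'+\dot X\tv'\big).
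\]
The terms containing $\psi'$ cancel. The term containing $\phi'$, and likewise $\dot X\,D\cE_2(\Phi)[\Phi']$, is a total derivative up to cubic terms with decaying coefficients. What remains consists of further such cubic terms, $-\int(a\psi)'R$, and $-\vartheta\int a\phi'(R-p(v|\tv))'$. All are $O(\eta D_1)$ by \eqref{F}, which proves \eqref{dE}.

For $s>0$, multiply \eqref{dE} on $[0,T]$, and $\frac d{dt}\cE_2=-q$ on $[T,\infty)$, by $e^{-2st}$ and integrate. Since $\cE,\cE_2\ge0$, we obtain $\int_0^\infty e^{-2st}q\,dt\le C\mathcal B$. By Lemma \ref{lem:q},
\begin{equation}\label{step1}
\int_0^\infty e^{-2st}D_0(\Phi)\,dt\le C\mathcal B+C\int_0^\infty e^{-2st}\|\cA\Phi\|_{\loc}^2\,dt .
\end{equation}

\noindent$\bullet$ (Step 2: splitting of frequencies). Write $\Phi=\Phi_1+\Phi_2$, where $\pa_t\Phi_1=(\cA-\Lambda)\Phi_1+F$ and $\Phi_1(0)=\Phi_0$, with $\Lambda$ large. By \eqref{maxreg} and \eqref{F}, $\|\Phi_1\|^2_{L^2(\R_+;\bH^2)}\le C\mathcal B$. On the line $\Re\lambda=s$, the Laplace transforms satisfy $(\lambda-\cA)\widehat\Phi_2=\Lambda\widehat\Phi_1$. We use this equation directly for $|\lambda|\le\omega$, and \eqref{res} for $|\lambda|\ge\omega$. In both cases,
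\[
\|\cA\widehat\Phi_2\|_{\loc}^2\le2\omega^2D_0(\widehat\Phi_2)+C_\omega\|\widehat\Phi_1\|_{\bH^0}^2 .
\]
By Plancherel's theorem, the last term of \eqref{step1} is at most $C\omega^2\int e^{-2st}D_0(\Phi)\,dt+C_\omega\mathcal B$, with constants independent of $s$ and $T$. Fix $\omega$ small, absorb the first term, and let $s\to0$. This gives $\int_0^TD_0\,dt\le C\mathcal B$. By \eqref{dE} and $|q|\le CD_0$, also $\|\Phi(T)\|_{\bH^0}^2\le C\mathcal B$.

\noindent$\bullet$ (Step 3: estimate on the derivative). The function $\Psi=\Phi'$ solves $\Psi_t=\cL\Psi+G$, where $G=[\pa,\cL]\Phi+\dot X\tU''+F'$. We have
\[
\|G\|_{\bH^{-1}}\le CD_0(\Phi)^{1/2}+C\eta D_1(\Phi)^{1/2},\qquad |D\cE_2(\Psi)[G]|\le C\|\Psi\|_{\bH^1}\|G\|_{\bH^{-1}}.
\]
Together with \eqref{pointwise} and Young's inequality, this yields
\[
\tfrac d{dt}\cE_2(\Psi)+c_2\|\Psi'\|_{\bH^0}^2\le CD_0(\Phi)+C\eta D_1(\Phi)
\]
for some $c_2>0$. Integrating and using Step 2, we get $\|\Phi(T)\|_{\bH^1}^2+\int_0^TD_1\,dt\le C\mathcal B$. For small $\eta$, the last two terms of $\mathcal B$ are absorbed. \qed

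\section{Spectral stability and proof of Theorem \ref{thm:main}}\label{sec:spec}

By Theorem \ref{thm:crit} and Lemma \ref{lem:profile}, it remains to prove \eqref{S} for small $\e\delta$. We normalize $\sigma=v_+=\mu=1$, $\kappa=\e$, and write $v$ for $\tv$. Constants depend only on $\gamma$. Suppose that $\cP(\lambda)W=0$, with $0\ne W\in H^4$, $\Re\lambda\ge0$ and $\lambda\neq0$. Recall that $z=W'$ and $y'=\lambda z+z'$.

\subsection{Localization of the bad terms}
If $\tau_-\ge N\delta$, set $B=\emptyset$. Otherwise $v_-^4<N\e\delta$, so we may assume $v_-\le\frac14$, and we set
\[
B=B_1\cup B_2,\qquad B_1=\{1/N<\tau<N\},\qquad B_2=\{\tau\le1/N,\ v<Nv_-\}.
\]

\begin{lemma}\label{lem:loc}
We have
\begin{equation}\label{loc}
\Re\lambda\int c^2|z|^2+\int\Big(\frac{|y'|^2}v+rk|z'|^2+\frac rv|z|^2\Big)\le C\int_B\frac rv|z|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\Pi=c^2+g/v$. By \eqref{m} and $p+g+v=1+p_+$,
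\[
\Pi-m=\frac{g-5K+\frac52h}v,\qquad -\Pi'=\frac rv(\gamma^2p+g+v)\ge\frac rv .
\]
From \eqref{rK} we get $(kr)'=(K-\frac72h)/v$, and therefore
\[
\int\big(k|z'|^2+m|z|^2\big)=\int\Big(k|z'-\tfrac52rz|^2+\Big(c^2+\frac{5K}{2v}\Big)|z|^2\Big).
\]
Split $\Pi-m=A_1+A_2$, where the bounded function $A_1$ is chosen below. In \eqref{identity}, substitute $m=\Pi-A_1-A_2$ in the last term. Integrate the part with $\Pi$ by parts, and use $z'=y'-\lambda z$ in the part with $A_1$. Since $k'=-5rk$, this gives
\[
\Re\lambda\int\Big(c^2+\frac{5K}{2v}+A_1\Big)|z|^2+\int\Gamma\le0,
\]
where
\[
\Gamma=\frac{|y'|^2}v+\frac52rk|z'|^2+\frac r{2v}|z|^2-|A_1||z||y'|-|A_2||z||z'| .
\]
We choose $A_1$ in three regions, always with $\frac{5K}{2v}+A_1\ge0$. Note that $rk=h/(rv)$.

\noindent$\bullet$ (Viscous region: $\tau\ge N$, or all of $\R$ if $\tau_-\ge N\delta$). Take $A_1=\Pi-m$ and $A_2=0$. Lemma \ref{lem:profile}(1) gives the sign condition, as well as $|vA_1|\le1.05g$ and $r\ge0.99g$. As $g\le1$, we get $(vA_1)^2\le1.2r<2r$. So $\Gamma$ controls its three positive terms.

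\noindent$\bullet$ (Capillary region: $\tau\le1/N$, $v\ge Nv_-$). Take $A_1=0$. Lemma \ref{lem:profile}(3) gives $K\ge0$, $|vA_2|\le1.1$ and $h\ge1.9$. Thus $(vA_2)^2<4\cdot\frac{5h}{2r}\cdot\frac r2$ with room to spare, and again $\Gamma$ controls its positive terms.

\noindent$\bullet$ (The set $B$). Take $A_1=\frac{5r}{2v}$ on $B_1$ and $A_1=0$ on $B_2$. The sign condition holds because $K+r=g>0$ on $B_1$ and $K\ge0$ on $B_2$. Here $r\asymp g\sqrt\tau$ and $|A_2|\le Cg/v$. Hence $vA_1^2+A_2^2/(rk)\le Cr/v$, and Young's inequality bounds the negative terms at the cost of $Cr|z|^2/v$.
\end{proof}

If $B=\emptyset$, then \eqref{loc} gives $z=0$, a contradiction. So if Theorem \ref{thm:main} is false, there is a sequence of eigenfunctions with $\e\to0$, $v_-\to0$ and $\tau_-<N$. We rule this out by rescaling. A strong-shock limit was used for the Navier-Stokes equations in \cite{HLZ}; the limit problems here are different. We pass to subsequences freely, and constants may now depend on the sequence.

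\subsection{Rescaling}
We may assume that at least half of the integral over $B$ in \eqref{loc} comes from a set $B'$ of one of the following two types.
\begin{enumerate}
\item[(I)] $\tau_-\to0$ and $B'=B_1$. Put $v_*=\e^{1/4}$.
\item[(II)] $B'=\{v\le N'v_-\}$ with $N'$ fixed. Put $v_*=v_-$.
\end{enumerate}
Indeed, if $\tau_-$ stays away from zero, then $B$ lies in a set of type (II). Let
\[
L=\e^{1/2}v_*^{-2},\qquad \xi=\xi_0+Lx,\qquad v=v_*V(x),\qquad V(0)=2,\qquad \varrho=V_x/V=Lr .
\]
Then $1/L\to\nu\in[0,\infty)$, with $\nu=1$ in case (I). By \eqref{rK} and Lemma \ref{lem:profile},
\begin{equation}\label{V}
V^{-4}\big(\varrho_x-\tfrac32\varrho^2\big)=K=g-\varrho/L,\qquad \varrho\asymp g\min(L,V^2).
\end{equation}
The function $g$ converges to $1$ in case (I) and to $1-V^{-\gamma}$ in case (II), and $p+g\to1$. So $V$ converges smoothly on compact subsets of an interval $(-\infty,x_*)$. The limit increases to $\infty$ at $x_*$, and $x_*$ is finite exactly when $\nu=0$.

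The operator $v_*M$ becomes $\widehat M=-\pa_xV^{-5}\pa_x+\widehat m$, with $|\widehat m|\le C/V$. Put $s=v_*^{1/2}$ and $\Omega=sL\lambda$. Differentiating $\cP(\lambda)W=0$ gives
\begin{equation}\label{scaled}
(\Omega+s\pa_x)^2z=S_{xx},\qquad S=\widehat Mz+V^{-1}(\lambda z+z_x/L).
\end{equation}
Normalize $\int_{B'}\varrho|z|^2\,dx=1$. Then \eqref{loc} reads
\begin{equation}\label{bounds}
L\Re\lambda\int\frac pV|z|^2\,dx+\int\Big(\frac LV|\lambda z+z_x/L|^2+\frac\varrho{V^5}|z_x|^2+\frac\varrho V|z|^2\Big)dx\le C .
\end{equation}

\noindent$\bullet$ (Bounds on the frequency). On $B'$ we have $V\asymp1$ and $\varrho\le C$, so \eqref{bounds} gives $|\lambda|^2\le C/L$. Thus $\lambda$ converges. If $\nu>0$, then $\Omega\to0$.

If $\nu=0$, we are in case (II) and $\lambda\to0$. Since $p\asymp1$ on $B'$, the first term of \eqref{bounds} gives $\Re\Omega\le Cs\to0$. Suppose that $|\Omega|\to\infty$. On each unit interval $I\subset B'$, equation \eqref{scaled} gives
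\[
|\Omega|^2\|z\|_{H^{-3}(I)}\le C(1+|\Omega|)\|z\|_{H^1(I)}.
\]
By interpolation, $\|z\|_{L^2(I)}\le o(1)\|z\|_{H^1(I)}$, uniformly in $I$. Also $|\varrho_x|\le C\varrho$ on $B'$ by \eqref{V}. Summing over the intervals with weight $\varrho$, and using \eqref{bounds}, we contradict the normalization. So in all cases $\Omega\to i\omega$ with $\omega\in\R$.

By \eqref{bounds} and the ordinary differential equation \eqref{scaled}, $z$ converges smoothly on compact sets. Keeping the same letters for the limits, we have
\begin{equation}\label{limit}
S_{xx}=-\omega^2z,\qquad S=\widehat Mz+V^{-1}(\lambda z+\nu z_x),\qquad \int\varrho\big(V^{-5}|z_x|^2+V^{-1}|z|^2\big)dx<\infty .
\end{equation}
Here $\Re\lambda\ge0$, and either $\omega=0$ or $\nu=\lambda=0$.

\noindent$\bullet$ (The limit is not zero). In case (I), $B'$ stays in a compact set, so the normalization passes to the limit. In case (II) we must examine $x\to-\infty$.

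Write \eqref{scaled} as a first-order system for $Y=(z,z_x,S,S_x)$. Since $\varrho\asymp V-1$ for $x\le0$, its matrix converges exponentially as $x\to-\infty$, uniformly along the sequence. The conjugation lemma \cite{MeZ} reduces such a system to its constant-coefficient limit by a change of unknown $P(x)=I+O(e^{c_0x})$, $c_0>0$. The bounds on $P^{\pm1}$ and $P-I$ are uniform on $x\le0$.

The characteristic equation converges to
\[
-\omega^2=\zeta^2t(\zeta),\qquad t(\zeta)=\gamma+\lambda+\nu\zeta-\zeta^2,
\]
with eigenvectors $e(\zeta)=(1,\zeta,t(\zeta),\zeta t(\zeta))$. This equation has one root $\zeta_1$ with positive real part, one with negative real part, and two on the imaginary axis. The last two vanish exactly when $\omega=0$.

By Lemma \ref{lem:lin}, exactly two roots have positive real part before the limit, and $Y$ is a combination of the corresponding modes. One of these roots tends to $\zeta_1$, and the other to an imaginary root $i\beta$. Their eigenvectors remain independent and $Y(0)$ is bounded, so $z$ is uniformly bounded on $x\le0$. As $\varrho$ decays exponentially there, the normalization passes to the limit. Moreover, the limit satisfies
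\begin{equation}\label{tail}
Y(x)=\big(I+O(e^{c_0x})\big)\big(\alpha_0e^{i\beta x}e(i\beta)+\alpha_1e^{\zeta_1x}e(\zeta_1)\big),\qquad x\le0 .
\end{equation}

\subsection{The limit problem has no nonzero solution}
We first make two observations.

The first concerns $S$ near $x_*$. For large $V_0$, the interval $\{V_0\le V\le2V_0\}$ has length $\asymp1/\varrho$. Let $\chi\ge0$ be a bump function on it, with $\int\chi=1$, $\chi\le C\varrho$ and $|\chi_x|\le C\varrho^2$. Integrate by parts once in $\int S\chi$. Using \eqref{limit}, the bounds $\varrho\le CV^2$ and $\nu\varrho\le C$, and the Cauchy-Schwarz inequality, we get
\begin{equation}\label{avg}
\Big|\int S\chi\,dx\Big|\le CV_0^{-1/2}\longrightarrow0 .
\end{equation}

The second is a comparison with the translation mode. Differentiating the limit of \eqref{V} gives $\widehat MV_x=\nu\varrho_x$. For a real function $f$, put
\[
\mathcal W[f]=V^{-5}(V_xf_x-V_{xx}f)-\nu\varrho f,\qquad\text{so that}\qquad \mathcal W[f]_x=-V_x\big(\widehat Mf+\nu V^{-1}f_x\big).
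\]
If $f\ge0$ and $\mathcal W[f]\ge0$, then $f/V_x$ is nondecreasing. Since $\int^{x_*}\varrho V^{-1}V_x^2\,dx=\int^\infty\varrho^2\,dV=\infty$, it follows that
\begin{equation}\label{liouville}
f\ge0,\quad\mathcal W[f]\ge0,\quad\int\varrho V^{-1}f^2\,dx<\infty\quad\Longrightarrow\quad f=0 .
\end{equation}

\noindent$\bullet$ (Case $\omega=0$). Here $S$ is affine. If $\nu>0$, then $x_*=\infty$ and \eqref{avg} gives $S=0$. If $\nu=0$, then $S$ is bounded at $-\infty$ by \eqref{tail}. It is therefore constant, and again zero by \eqref{avg}.

Since $\Re\lambda\ge0$, Kato's inequality shows that $f=|z|$ satisfies $\widehat Mf+\nu V^{-1}f_x\le0$ in distributions. So $\mathcal W[f]$ is nondecreasing. In case (II), it tends to zero at $-\infty$ by \eqref{tail}. In case (I), we have $V\to0$, $\varrho\asymp V^2$ and $|\varrho_x|\le CV^4$ at $-\infty$, so
\[
|\mathcal W[f]|\le C\big(V^{-2}|z_x|+|z|\big).
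\]
By \eqref{limit}, $\varrho V^{-1}\mathcal W[f]^2$ is integrable near $-\infty$, while $\varrho V^{-1}$ is not. So the limit is zero in this case too. Hence $\mathcal W[f]\ge0$, and \eqref{liouville} gives $z=0$.

\noindent$\bullet$ (Case $\omega\ne0$). Now we are in case (II), with $\nu=\lambda=0$ and $x_*<\infty$. The equations have real coefficients, and
\[
J=\omega^2V^{-5}\Im(\bar zz_x)+\Im(\bar SS_x)
\]
is constant. By \eqref{limit} and $\varrho\asymp V^2$, the function $z$ is integrable near $x_*$. So $S$ is $C^1$ up to $x_*$, and $S(x_*)=0$ by \eqref{avg}. Also $\varrho V^{-3}|z||z_x|$ is integrable near $x_*$, while $\varrho$ is not. Therefore $J=0$.

On the other hand, \eqref{tail} gives $J=|\alpha_0|^2\beta\big(\omega^2+(\gamma+\beta^2)^2\big)$ with $\beta\ne0$. So $\alpha_0=0$. Dividing by $\alpha_1$ and taking real parts, we get a real solution of \eqref{limit} with $z=(1+o(1))e^{\zeta_1x}$ and $Y\to0$ at $-\infty$.

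As long as $z>0$, we have $S_{xx}<0$, hence $S<0$. Then $\mathcal W[z]$ increases from zero, so $z/V_x$ increases. Thus $z$ stays positive and $\mathcal W[z]\ge0$ on $(-\infty,x_*)$, contradicting \eqref{liouville}.

Both cases are impossible, and Theorem \ref{thm:main} follows. \qed

\section{Unstable shocks and proof of Theorem \ref{thm:inst}}\label{sec:inst}

We now normalize $\sigma=v_+=\kappa=1$ and $\mu=\e^{-1/2}$, so that $k=v^{-5}$ and $b=\mu/v$. Throughout, $\Re\lambda>0$. We regard $\cP(\lambda)$ as the operator of the form
\[
\mathfrak a_\lambda(W,Z)=\int\lambda^2W\bar Z+2\lambda W'\bar Z+kW''\bar Z''+(m-1+\lambda b)W'\bar Z'+bW''\bar Z' .
\]
We also use the profile equation without pressure,
\begin{equation}\label{nop}
K+\mu v'/v=1-v,
\end{equation}
and define $\cP(\lambda)$ along its solutions with $c=0$. With $E=v-\frac12v^2-\frac12k(v')^2$,
\begin{equation}\label{E}
E'=\mu(v')^2/v,\qquad m=-\tfrac52+5E/v^2-5\mu v'/v^2 .
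\end{equation}

For $\mu>0$ and $v_-\in(0,1)$, the solution of \eqref{nop} with $v(0)=v_-$, $v'(0)=0$ stays above $v_-$ for $\xi>0$ and tends to $1$. The \emph{half-line problem} $(\mu,v_-)$ is the equation $\cP(\lambda)W=0$ for $W\in H_0^2(0,\infty)$ along this solution. The root count of Lemma \ref{lem:lin} remains valid for $c=0$ and $\Re\lambda>0$, also when $\mu=0$. So this problem is Fredholm of index zero. It is coercive for large $\lambda>0$, so its eigenvalues are isolated.

The plan is as follows. The half-line problem is the limit of the shock problem as $\gamma\to\infty$. For small $\mu$ its profile is a long wave train, whose tails are again half-line profiles. If all these tails were stable, a certain Floquet multiplier would have a holomorphic logarithm in the right half-plane. An unstable solitary wave shows that it does not.

\subsection{Persistence of eigenvalues}
Let $\cP_n(\lambda):\mathcal X_n\to\mathcal X_n^*$ and $\cP(\lambda):\mathcal X\to\mathcal X^*$ be holomorphic Fredholm families of index zero. Suppose that a space of test functions $f$ is dense in $\mathcal X^*$, and that each $f$ is bounded in $\mathcal X_n^*$ uniformly in $n$. Assume:
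\begin{enumerate}
\item[(C)] If $\lambda_n\to\lambda$, $t_n\to t$, $\cP_n(\lambda_n)W_n=t_nf$ and $\|W_n\|$ is bounded, then a subsequence has a limit $W\in\mathcal X$ with $\cP(\lambda)W=tf$. If $t=0$ and $\|W_n\|=1$, then $W\ne0$.
\end{enumerate}

\begin{lemma}\label{lem:persist}
Assume \textup{(C)}. If $\cP$ is invertible on a compact set, then so is $\cP_n$ for large $n$. If $\cP$ is invertible on a circle but not at its center $\lambda_0$, then for large $n$, $\cP_n$ fails to be invertible somewhere inside the circle.
\end{lemma}

\begin{proof}
The first claim follows from (C) with $t_n=0$. For the second, suppose that along a subsequence $\cP_n$ is invertible on the closed disc. By (C) with $t=0$, the functions $\cP_n(\lambda)^{-1}f$ are bounded on the circle uniformly in $n$. By the maximum principle they are bounded at $\lambda_0$. By (C) again, every $f$ lies in the range of $\cP(\lambda_0)$. But this range is closed and proper.
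\end{proof}

\begin{lemma}\label{lem:gamma}
If the half-line problem $(\mu,v_-)$ has an eigenvalue with $\Re\lambda>0$, then so does the shock with the same $\mu$ and $v_-$, for all large $\gamma$.
\end{lemma}

\begin{proof}
As $\gamma\to\infty$, the function $g$ converges boundedly to $1-v$ on bounded subsets of $\{v>v_-\}$, and smoothly on compact ones. On the first ascending arc of the profile, $Z=\frac12k(v')^2$ solves
\[
Z_v=g-\mu v^{3/2}\sqrt{2Z},\qquad Z(v_-)=0 .
\]
The right side is nonincreasing in $Z$, so $Z$ converges to the solution for $g=1-v$. After a translation, the shock profiles therefore converge to the half-line profile in $C^\infty_{\loc}(0,\infty)$, and $(v,v')\to(v_-,0)$ uniformly on $\xi\le0$.

The function $\frac12k(v')^2-\int_{v_-}^vg$ decreases along the profile. So $v$, $1/v$, $v'$ and $m-c^2$ are uniformly bounded, and $(v,v')$ is uniformly close to $(1,0)$ for large $\xi$ and $\gamma$.

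For fixed $\xi_0<0$ and large $\gamma$ we have $p(v(\xi_0))\ge\delta/2$. Otherwise $g\ge\delta/2-o(1)$ on $[\xi_0,0]$, and $v''$ would be bounded below there by a positive constant, contradicting $v'\to0$. Thus $c^2\ge\gamma\delta/2$ on $(-\infty,\xi_0]$.

Let $\mathcal X_n=H^2(\R)$ with norm $\|W\|_{H^2}+\|cW'\|_{L^2}$, and $\mathcal X=H^2_0(0,\infty)$. For $\lambda$ in a compact set, and large $R$ and $\gamma$, we claim that
\[
\|W\|_{\mathcal X_n}\le C\|\cP_n(\lambda)W\|_{H^{-2}}+C\|W\|_{H^1(-R,R)}.
\]
Split $W$ with a cutoff varying on $[R-2,R-1]$. The commutators are bounded by the last term. On the right piece, the operator is close to an invertible one with constant coefficients. On the left piece, use
\[
\Re\big(\bar\lambda\,\mathfrak a_\lambda(W,W)\big)\ge C^{-1}\|W\|_{\mathcal X_n}^2-C\|W'\|_{L^2}^2,
\]
and absorb the part of the last term on $\xi\le-1$ into $\|cW'\|^2_{L^2}$. This proves the claim.

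A weak limit of a bounded sequence has $W'=0$ on $\xi<0$, so it belongs to $\mathcal X$. Hence (C) holds with $f\in C_c^\infty(0,\infty)$, and Lemmas \ref{lem:persist} and \ref{lem:lin} apply.
\end{proof}

\subsection{An unstable solitary wave}
For $\mu=0$ and $0<E<\frac12$, equation \eqref{nop} has an even periodic solution $v_E\le2$ with its maximum at $0$. For $E=0$ it has the even solitary wave $v_0$, with
\[
(v_0')^2=v_0^6(2-v_0),\qquad v_0\asymp(1+|\xi|)^{-1/2}.
\]
Let $\cP_E$ be the corresponding operators. By \eqref{E}, on the line, on a half-line with $W\in H^2_0$, or on a period with quasiperiodic conditions,
\begin{equation}\label{garding}
\Re\big(\bar\lambda\,\mathfrak a_\lambda(W,W)\big)=\Re\lambda\int\Big(|\lambda|^2|W|^2+k|W''|^2+\Big(\frac{5E}{v_E^2}-\frac72\Big)|W'|^2\Big).
\end{equation}
Since $k\ge\frac1{32}$ and $\|W'\|^2\le\|W\|\|W''\|$, this is coercive for $|\lambda|\ge10$.

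For $E=0$, let $\mathcal X$ be the space with norm $\big(\int|W|^2+k|W''|^2\big)^{1/2}$. Here $k\asymp(1+|\xi|)^{5/2}$. Interpolation on the intervals $R\le|\xi|\le2R$ shows that $C_c^\infty$ is dense in $\mathcal X$, and that $W\mapsto W'$ is compact from $\mathcal X$ to $L^2$. So $\cP_0(\lambda)$ is Fredholm of index zero, and it is invertible outside a discrete subset $\Sigma$ of the half-plane.

\begin{lemma}\label{lem:soliton}
$\Sigma$ contains a point $\lambda_0>0$.
\end{lemma}

\begin{proof}
We follow the lowest point of a self-adjoint family, in the spirit of \cite{Lin,RT}. Write $\cP_0(\lambda)=\lambda^2+2\lambda\pa+H$, where $H$ is the self-adjoint operator in $L^2$ with form
\[
\mathfrak h(W)=\int k|W''|^2-\tfrac72|W'|^2 .
\]
The operator $M-1=-\pa k\pa-\frac72$ satisfies
\[
(M-1)v_0'=0,\qquad (M-1)v_0^3=-2v_0^3,
\]
as one checks from $v_0''=6v_0^5-\frac72v_0^6$.

For even $W\in C_c^\infty$, the first relation gives $\mathfrak h(W)=\int k(v_0')^2|(W'/v_0')'|^2$. By density and Fatou's lemma, $\mathfrak h(W)$ is at least this integral for all even $W\in\mathcal X$. So the even part $H_e$ of $H$ is nonnegative. An element of its kernel has the form $C_1v_0+C_2$. Since $v_0\notin L^2$, the kernel is trivial.

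Next, cut off $v_0^3$ at $|\xi|\sim R$. Subtract an even bump of height $O(1/R)$, supported where $|\xi|\asymp R$, to make the integral zero. The resulting function $z$ satisfies $\langle(M-1)z,z\rangle=-2\int v_0^6+O(R^{-1/2})$. For large $R$, its primitive is an odd $W\in C_c^\infty$ with $\mathfrak h(W)<0$.

For $\lambda>0$, eliminating the even part from $\cP_0(\lambda)W=0$ leaves the following symmetric form on odd functions:
\[
\mathfrak s_\lambda(W)=\lambda^2\|W\|^2+\mathfrak h(W)+4\lambda^2\big\langle(\lambda^2+H_e)^{-1}W',W'\big\rangle .
\]
It is coercive up to a compact form, continuous in $\lambda$, and positive definite for $\lambda\ge10$. As $\lambda\to0$, the operator $\lambda^2(\lambda^2+H_e)^{-1}$ tends strongly to the projection on $\ker H_e$, which is zero. So $\mathfrak s_\lambda$ takes a negative value for small $\lambda$. It therefore has a kernel for some $\lambda_0>0$.
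\end{proof}

\subsection{Floquet multipliers}
Fix a circle $\mathcal C$ about $\lambda_0$, contained in the half-plane and disjoint from $\Sigma$. Choose $\lambda_*\ge11$ and $1<R_0<R_1<R_2<\lambda_*$ so that $\mathcal C$ lies in the open disc $\mathbb B(R_0)$ of radius $R_0$ about $\lambda_*$. Join $\mathcal C$ to $\lambda_*$ by a path in $\mathbb B(R_0)\setminus\Sigma$.

Let $\rho_1,\dots,\rho_4$ be the Floquet multipliers of $\cP_E(\lambda)W=0$. Their product is $1$ by Liouville's formula. On $\overline{\mathbb B(1)}$, the coercivity of \eqref{garding} shows that none has modulus one. It also shows that the Dirichlet problem on a half-line is uniquely solvable, so exactly two of them, $\rho_1$ and $\rho_2$, lie inside the unit circle. The product $\Lambda_E(\lambda)=\rho_1\rho_2$ is nonzero, holomorphic in $\lambda$, and smooth in $(E,\lambda)$.

\begin{lemma}\label{lem:floquet}
For small $E>0$, the function $\log\Lambda_E$ has no holomorphic extension from $\mathbb B(1)$ to $\mathbb B(R_0)$.
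\end{lemma}

\begin{proof}
Let $E=E_n\to0$. Consider $\cP_E$ on the period centered at $0$, with quasiperiodic conditions given by arbitrary multipliers of modulus one, and with norm
\[
\Big(\int|W|^2+k|W''|^2+Ev_E^{-2}|W'|^2\Big)^{1/2}.
\]
We have $v_E\to v_0$ locally smoothly. On the part $|\xi|\ge R$ of the period, $k\ge v_E(R)^{-5}$, which is large for large $R$ and small $E$. So by interpolation the negative term of \eqref{garding} is absorbed there. This leaves only the compact error $C\|W'\|^2_{L^2(-R,R)}$, and (C) holds with limit $\cP_0$.

By Lemma \ref{lem:persist}, for small $E$ no multiplier has modulus one when $\lambda$ is on $\mathcal C$ or on the path. So $\Lambda_E$ continues along both as the product of the two small multipliers. By the same lemma, the entire function $\Delta(\lambda)=\prod_j(\rho_j-1)$ has a zero inside $\mathcal C$. On $\mathcal C$,
\[
\Delta=\Lambda_E^{-1}(1-\rho_1)(1-\rho_2)(1-\rho_3^{-1})(1-\rho_4^{-1}),
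\]
and the product of the last four factors has a continuous logarithm. Hence $\Lambda_E$ has nonzero winding number along $\mathcal C$. This is impossible if $\log\Lambda_E$ extends to $\mathbb B(R_0)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:inst}}
By Lemma \ref{lem:gamma}, it suffices to show that for every small $\mu$ some half-line problem $(\mu,v_-)$ has an eigenvalue with $\Re\lambda>0$. Suppose this fails along a sequence $\mu\to0$. Fix $E_*<\frac18$ to which Lemma \ref{lem:floquet} applies.

\noindent$\bullet$ (Step 1: the wave train). Take the half-line profile with $E(0)=E_*/2$. Let $0=\xi_0<\xi_1<\cdots$ be its local minima, and let $E_j=E(\xi_j)$. While $E_j$ stays in a compact subset of $(0,\frac12)$, the gaps $\xi_{j+1}-\xi_j$ are bounded, and \eqref{E} gives
\begin{equation}\label{average}
E_{j+1}-E_j=\mu I(E_j)+O(\mu^2),\qquad I(E)=\oint\frac{(v_E')^2}{v_E}\,d\xi>0 .
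\end{equation}
So there is $\Xi\le C/\mu$ beyond which $E>2E_*$ and $(v,v')$ stays in any prescribed neighborhood of $(1,0)$.

On $(\Xi,\infty)$ the operator is then close to $(\lambda+\pa)^2+\pa^4$, which is an isomorphism from $H_0^2$ to $H^{-2}$ for $\lambda\in\overline{\mathbb B(R_2)}$. Hence there are decaying solutions $W_1,W_2$, holomorphic in $\lambda\in\mathbb B(R_2)$, such that the vectors $(W_i,W_i')(\Xi)$ form the standard basis. Their Cauchy data at $\Xi$ are uniformly bounded. Continue them to $\xi\ge0$, and put
\[
d_j(\lambda)=(W_1W_2'-W_2W_1')(\xi_j)\qquad(\xi_j\le\Xi).
\]
Gronwall's inequality gives $|d_j|\le e^{C/\mu}$. The profile on $(\xi_j,\infty)$ is that of the half-line problem $(\mu,v(\xi_j))$. By our assumption, $d_j$ therefore has no zeros in $\mathbb B(R_2)$.

\noindent$\bullet$ (Step 2: the coercive region). For $\lambda\in\overline{\mathbb B(1)}$ and small $\mu$, the form is uniformly coercive on each half-line, since it differs from \eqref{garding} by $O(\mu)\|W\|_{H^2}^2$. So the map $(W,W')(\xi_j)\mapsto(W,W')(\Xi)$ on decaying solutions is uniformly bounded. Its determinant is $1/d_j$, so $|d_j(\lambda_*)|\ge1/C$. By the Borel-Carath\'eodory inequality, a branch of $\mu\log d_j$ is bounded on $\mathbb B(R_1)$, uniformly in $j$ and $\mu$.

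Moreover, for $\lambda\in\overline{\mathbb B(1)}$ and $E_j\le3E_*$ with $\xi_{j+1}\le\Xi$,
\begin{equation}\label{ratio}
d_{j+1}/d_j=\Lambda_{E_j}(\lambda)+o(1)\quad\text{uniformly as }\mu\to0 .
\end{equation}
Indeed, suppose $E_j\to E$. Then $v(\xi_j+\cdot)$ converges locally smoothly to a translate of $v_E$. By coercivity, the decaying solutions with given Dirichlet data at $\xi_j$ converge to those of the periodic equation. For the latter, the map on Dirichlet data over one period has determinant $\rho_1\rho_2$.

\noindent$\bullet$ (Step 3: continuation). For $E\in[E_*/2,2E_*]$, let $j(E)$ be the last index with $E_j\le E$. By \eqref{average} and \eqref{ratio}, on $\mathbb B(1)$ we have
\[
\mu\log\Big|\frac{d_{j(E)}}{d_0}\Big|\longrightarrow\Re\mathcal F(\lambda,E),\qquad \mathcal F(\lambda,E):=\int_{E_*/2}^E\frac{\log\Lambda_{s}(\lambda)}{I(s)}\,ds .
\]
By Step 2 and Montel's theorem, $\mathcal F(\cdot,E)$ extends holomorphically to $\mathbb B(R_1)$, with a bound uniform in $E$. Its Taylor coefficients $a_n(E)$ at $\lambda_*$ thus satisfy $|a_n|\le CR_1^{-n}$.

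Since $\mathcal F$ is smooth on $\overline{\mathbb B(1)}\times[E_*/2,2E_*]$, Cauchy's estimates also give $|\pa_E^ia_n|\le C_i$ for every $i$, uniformly in $n$. The Landau-Kolmogorov inequality on an interval now yields
\[
\|\pa_Ea_n\|_\infty\le C_i\big(\|a_n\|_\infty^{1-1/i}\|\pa_E^ia_n\|_\infty^{1/i}+\|a_n\|_\infty\big)\le C_iR_1^{-n(1-1/i)} .
\]
Choose $i$ with $R_1^{1-1/i}>R_0$. Then $\pa_E\mathcal F(\cdot,E_*)=I(E_*)^{-1}\log\Lambda_{E_*}$ extends holomorphically to $\mathbb B(R_0)$. This contradicts Lemma \ref{lem:floquet}. Orbital instability follows from Theorem \ref{thm:crit}(2). \qed

\appendix
\section{Proof of Lemma \ref{lem:profile}}\label{app}

On $(v_-,1)$ we have $0<g\le1-v\le\delta$ and $|vg_v|=|\gamma p-v|\le C\delta$. For $\delta\ge\frac12$, the last bound follows from $p\le2$. For $\delta\le\frac12$, it holds because $g$ vanishes at both ends and $g_{vv}$ is bounded.

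As long as $v'>0$ and $v<1$, the ratio $\rho=r/g$ satisfies, by \eqref{rK},
\begin{equation}\label{rho}
\rho'=\tau(1-\rho)+\beta\rho^2,\qquad \beta=\tfrac32g-vg_v,\qquad|\beta|\le C_0\delta .
\end{equation}
On the unstable manifold of the saddle, $\rho$ has a positive limit $\rho_-$ at $-\infty$. This limit is a zero of the right side of \eqref{rho}, and $\rho_-<1$ because $g_v(v_-)>0$. Since $\rho'>0$ at $\rho=0$, the ratio stays positive. If it also stays bounded, then $v'=\rho vg$ shows that $v'>0$ and $v<1$ on all of $\R$.

\noindent$\bullet$ (The case $\tau_-\ge N_1\delta$). Let $I=[1-\theta/2,1+\theta/2]$. By \eqref{rho}, for a large $N_1$ the interval $I$ is forward invariant where $\tau\ge N_1\delta$, and $\rho_-\in I$ if $\tau_-\ge N_1\delta$. Where $\rho\in I$ and $\tau\ge N_1\delta$, we have $|K|\le\theta g/2$ and $h=\rho^2g^2/\tau\le\theta g/2$. This proves (1) when $\tau_-\ge N_1\delta$, which includes all $v_-\ge\frac14$ once $\e\delta$ is small.

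\noindent$\bullet$ (Upper bound for $v_-\le\frac14$). Now $\e$ is small and $\frac34\le p_-\le2$. From $g=p_-(1-(v_-/v)^\gamma)-(v-v_-)$ we get
\[
\tfrac14(1-v_-/v)\le g\le2\gamma(1-v_-/v)\qquad\text{for }v\le\tfrac12 .
\]
Since $K\le g$, the last equation of \eqref{rK} gives $h\le2v^{-1}\int_{v_-}^vg\le Cg^2$ there. In other words, $\rho\le C_1\sqrt\tau$ for $v\le\frac12$.

Choose $A\ge2$ with $C_1\sqrt{3C_0A}<A$. For small $\e$, the region $\tau\le3C_0A$ lies in $v\le\frac12$, so $\rho<A$ on it. For $\tau\ge3C_0A$, equation \eqref{rho} gives $\rho'<0$ at $\rho=A$. Hence $\rho\le A$ everywhere, and the profile is monotone.

For a large $N_2\ge N_1$, wherever $\tau\ge N_2$ and $\rho\notin I$, the ratio moves toward $I$ with $|\rho'|\ge A^2$. As $r\le A$, this gives $|d\rho/d\log v|\ge A$. So $\rho\in I$ wherever $\tau\ge e^4N_2$. Since $\delta\ge\frac34$, this completes (1).

\noindent$\bullet$ (Lower bound for $v_-\le\frac14$). For small $c_0>0$, the equation for $\rho_-$ gives $\rho_->c_0\min(1,\sqrt{\tau_-})$. At a point with $\tau\le1$ and $\rho=c_0\sqrt\tau$,
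\[
(\rho-c_0\sqrt\tau)'=\tau(1-\rho)+(\beta-2g)\rho^2\ge\tau\big(1-c_0-(C_0+2)c_0^2\big)>0 .
\]
At a point with $\tau\ge1$ and $\rho=c_0$, we have $\rho'>0$. Therefore $\rho\ge c_0\min(1,\sqrt\tau)$, which proves (2).

\noindent$\bullet$ (The capillary region). If $\tau\le1/N$ with $N$ large, then $v$ is small and $\rho\le C_1\sqrt\tau\le1$. So $K\ge0$. Also $g=1+O(v+v_-/v)$ and $K=g+O(\sqrt\tau)$. Consequently,
\[
h=\frac2v\int_{v_-}^vK\,dv=2+O\Big(v+\sqrt\tau+\frac{v_-}v\Big(1+\log\frac v{v_-}\Big)\Big).
\]
Taking $N$ large gives (3). \qed

\end{document}
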